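\documentclass[12pt]{extarticle}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[colorlinks=true,linkcolor=orange!80!black,citecolor=blue]{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Res}{Res}

\title{\bf An Elementary Proof that Tree Amplituhedra\\ in $\Gr(2,4)$ are Positive Geometries}
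\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Ranestad, Sinn and Telen proved that generic tree amplituhedra in $\Gr(2,4)$ are positive geometries. We give a short, self-contained proof which needs no genericity. In suitable coordinates, a facet of the amplituhedron is a row of boxes. The sum of their canonical forms is the residue of an explicit, cyclically invariant four-form known from physics.
\end{abstract}

\section{Introduction}

Arkani-Hamed and Trnka \cite{AT} introduced amplituhedra in order to compute scattering amplitudes from geometry. An amplituhedron is a semi-algebraic set in a Grassmannian $\Gr(k,k+m)$, and the amplitude is read off from a differential form with poles on its boundary. This paper is about the case $k=m=2$, in which the points of the amplituhedron are lines in $\PP^3$.

We call a real $n\times 4$ matrix \emph{totally positive} if its maximal minors are positive. The \emph{nonnegative Grassmannian} $\Gr(2,n)_{\geq0}$ is the set of row spans of real $2\times n$ matrices $X$ of rank two whose minors $\Delta_{ab}(X)$, $a<b$, are nonnegative.

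\begin{definition}
For a totally positive matrix $Z$ with rows $Z_1,\ldots,Z_n\in\R^4$, $n\geq4$, the \emph{amplituhedron} is $\cA_n=\{XZ : X\in\Gr(2,n)_{\geq0}\}\subset\Gr_\R(2,4)$.
\end{definition}

The expected properties of the differential form were turned into the recursive notion of a \emph{positive geometry} by Arkani-Hamed, Bai and Lam \cite{ABL}, who conjectured that amplituhedra are examples. We know of two proofs for $\cA_n$, both for generic $Z$. The first is due to Ranestad, Sinn and Telen \cite[Theorem 1.3]{RST}. They sort the intersections of boundary divisors into fourteen types, decide which of them meet $\cA_n$, and obtain the numerator of the form by interpolating the others. The second is due to Koefler, Pavlov and Sinn \cite{KPS}, and it covers $m=2$ and all $k$. It builds on the mixed Hodge theory of Brown and Dupont \cite{BD} and on Lam's face stratification \cite{Lam}. The same authors had found a short proof that $\Gr_\C(2,4)$ and the algebraic boundary of $\cA_n$ form a pair of genus zero \cite{KPSgenus}, but that property does not include the recursive axioms.

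We verify the axioms directly. For a line $AB$ in $\PP^3$, write $\br{ij}=\det(A,B,Z_i,Z_j)$. Ratios of these \emph{brackets} are rational functions on $\Gr_\C(2,4)$, so we can define the rational two-forms
\begin{equation}\label{eq:omega}
[abc]\,=\,\dlog\frac{\br{ab}}{\br{bc}}\wedge\dlog\frac{\br{ac}}{\br{bc}},
\qquad
\omega\,=\,\sum_{j=2}^{n-1}\,[1j(j+1)].
\end{equation}

\begin{theorem}\label{thm:main}
For every totally positive $Z$, the pair $(\Gr_\C(2,4),\cA_n)$ is a positive geometry. For one of the two orientations of $\Gr_\R(2,4)$, its canonical form is $\frac12\,\omega\wedge\omega$.
\end{theorem}

The formula is not new. Multiplied out, it is the sum over tiles found in \cite[Section 7]{ABL} and \cite[(7.6)--(7.7)]{ATT}. Its expression as a power is also known in physics, see for instance \cite[(5.37)]{DH}. What needs proof, as is pointed out in \cite{KPS}, is that such a sum satisfies the axioms. Our contribution is a chart in which this becomes visible. The chart contains a whole facet of $\cA_n$ except for one point. It displays the facet as a union of $n-3$ boxes, and the residue of $\frac12\,\omega\wedge\omega$ as the sum of the forms of these boxes. Cyclic symmetry does the rest. We never classify the intersections of boundary divisors away from $\cA_n$, and so no genericity is needed. The tools are linear algebra and the adjunction formula for a quadric. No earlier result on amplituhedra is assumed, and borrowed ideas are credited where they appear.

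Section \ref{sec:2} fixes conventions and treats polygons. In Section \ref{sec:3} we determine the boundary of $\cA_n$, and in Section \ref{sec:4} the canonical forms of its facets. Section \ref{sec:5} proves Theorem \ref{thm:main}.

\section{Brackets and positive geometries}\label{sec:2}

The brackets are linear forms on the Pl\"ucker quadric $\Gr_\C(2,4)\subset\PP^5$. They are also the $2\times2$ determinants of the images of the $Z_i$ in the two-dimensional space $\C^4/AB$. Hence
\begin{equation}\label{eq:plucker}
\br{ac}\br{bd}\,=\,\br{ab}\br{cd}+\br{ad}\br{bc}.
\end{equation}
The divisor $\br{ij}=0$ is a cone over a smooth quadric surface, with vertex the line $Z_iZ_j$. In particular, different pairs $\{i,j\}$ give different prime divisors. We put $Z_{n+1}=-Z_1$, so that $\br{n(n+1)}=\br{1n}$, and we write $D_i=\{\br{i(i+1)}=0\}$ for $i=1,\ldots,n$.

If $A,B$ are the rows of $XZ$, the Cauchy--Binet formula gives
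\begin{equation}\label{eq:CB}
\br{i(i+1)}\,=\,\sum_{a<b}\Delta_{ab}(X)\,\det(Z_a,Z_b,Z_i,Z_{i+1}).
\end{equation}
The determinant on the right is positive if $\{a,b\}$ is disjoint from $\{i,i+1\}$ modulo $n$, and zero otherwise. For $X\in\Gr(2,n)_{\geq0}$, all brackets \eqref{eq:CB} are therefore nonnegative. If $n\geq5$, one of them is positive, and if $n=4$, then $Z$ is invertible. So $XZ$ always has rank two, and $\cA_n$ is well defined and compact.

The \emph{cyclic shift} replaces the rows of $Z$ by $Z_2,\ldots,Z_n,-Z_1$. It preserves total positivity and relabels the $D_i$ cyclically. It does not change $\cA_n$, because the same operation on the columns of $X$ preserves $\Gr(2,n)_{\geq0}$.

We now state the definition from \cite{ABL}, in the version used in \cite{RST}. Consider an irreducible complex projective variety $\cX$ of dimension $d$, defined over $\R$. Let $\cX_{\geq0}\subset\cX(\R)$ be a semi-algebraic set which is the closure of its interior $\cX_{>0}$, and suppose that $\cX_{>0}$ is an oriented $d$-manifold. The Zariski closure of $\cX_{\geq0}\setminus\cX_{>0}$ is the \emph{algebraic boundary} $\partial_a\cX_{\geq0}$. For an irreducible component $D$ of it, $D_{\geq0}$ denotes the closure of the interior of $D\cap\cX_{\geq0}$ in $D(\R)$, with the induced orientation.

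\begin{definition}\label{def:pg}
An oriented point is a \emph{positive geometry}, with \emph{canonical form} $\pm1$ according to its orientation. For $d>0$, we call $(\cX,\cX_{\geq0})$ a \emph{positive geometry} if each $(D,D_{\geq0})$ is one, and exactly one rational $d$-form on $\cX$ has a simple pole with residue $\Omega(D_{\geq0})$ along each $D$ and no other poles. This form is the \emph{canonical form} $\Omega(\cX_{\geq0})$.
\end{definition}

Our sign conventions are as follows. Suppose that $\cX_{\geq0}$ is locally given by $w\geq0$, where $w$ is a local coordinate with $D=\{w=0\}$. Then $\Res_D(\dlog w\wedge\eta)=\eta|_D$, and $\eta|_D$ is positive for the induced orientation if $\dd w\wedge\eta$ is positive. Thus a form which is positive on $\cX_{>0}$ has nonnegative residues. Reversing the orientation negates the canonical form.

\begin{remark}\label{rem:unique}
Uniqueness is automatic in this paper. Each $\cX$ of dimension $d>0$ that we meet is a projective space or a normal quadric. Its canonical sheaf is $\mathcal O(-d-1)$ or $\mathcal O(-d)$, so a rational $d$-form without poles is zero. This applies to the difference of two forms with the same simple poles and the same residues.
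\end{remark}

\begin{example}[Rectangles and triangles]\label{ex:basic}
The segments $[a,b]$ and $[a,\infty]$ in $\PP^1$ have canonical forms $\dlog\frac{z-a}{b-z}$ and $\dlog(z-a)$. The canonical form of a product of two segments in $\PP^1\times\PP^1$ is the wedge product of their forms. That of a triangle $\{\ell_0,\ell_1,\ell_2\geq0\}\subset\PP^2$ is $\pm\dlog\frac{\ell_1}{\ell_0}\wedge\dlog\frac{\ell_2}{\ell_0}$. In both cases one takes the sign that is positive on the interior, and the residue along each side is visibly the form of that side. If $h$ is affine-linear, the closure in $\R\PP^2$ of the half-strip $\{y\geq h(z),\ a\leq z\leq b\}$ is a triangle, and its form equals $\pm\dlog(y-h)\wedge\dlog\frac{z-a}{b-z}$.
\end{example}

\begin{example}[Polygons]\label{ex:polygon}
Cut a convex polygon into triangles by diagonals, and add up the forms of the triangles. A diagonal receives opposite orientations from its two triangles, so the residues along it cancel. A side of the polygon lies in a single triangle, which supplies the required residue. Hence the polygon is a positive geometry, and the sum is its canonical form.
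\end{example}

\section{Algebraic boundary}\label{sec:3}

We call $F_i=\cA_n\cap D_i$ a \emph{facet} of $\cA_n$. The goal of this section is to describe the facets and to prove the following statement, compare \cite[Proposition 3.1]{RST}.

\begin{proposition}\label{prop:boundary}
The amplituhedron is the closure of its interior. Its algebraic boundary is $D_1\cup\cdots\cup D_n$, and $(D_i)_{\geq0}=F_i$.
\end{proposition}

The first lemma uses the idea of sign flips from \cite{ATT}, see also \cite[Theorem 5.1]{PSW}. We will not need to count the flips.

\begin{lemma}\label{lem:open}
The set $\cA_n^\circ=\cA_n\setminus(D_1\cup\cdots\cup D_n)$ is dense in $\cA_n$ and open in $\Gr_\R(2,4)$.
\end{lemma}

\begin{proof}
Density follows from a classical trick. For $0<q<1$, the $n\times n$ matrix $M_q=(q^{(a-b)^2})_{a,b}$ has positive $2\times2$ minors. So does $XM_q$, for any $X\in\Gr(2,n)_{\geq0}$. By \eqref{eq:CB}, the line $XM_qZ$ lies in $\cA_n^\circ$, and it tends to $XZ$ as $q\to0$.

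We claim that a real line lies in $\cA_n^\circ$ if and only if it has a basis $A,B$ such that
\begin{equation}\label{eq:signs}
\br{i(i+1)}>0\ \text{ for all } i,\qquad \br{1k}<0\ \text{ for some } 2<k<n.
\end{equation}
This is an open condition, so the claim finishes the proof.

Let $AB=XZ\in\cA_n^\circ$. The first condition holds by \eqref{eq:CB}. If $X_a$ is the first nonzero column of $X$, then $u_k=\det(X_a,X_k)$ defines a nonzero, nonnegative vector $u$ in the row span of $X$, with $u_1=0$. Since $uZ\in AB$, we have $\sum_{k\geq2}u_k\br{1k}=0$. Hence there is a smallest $k\geq2$ with $\br{1k}\leq0$, and $2<k<n$. If $\br{1k}=0$, then \eqref{eq:plucker} for the indices $1,k-1,k,k+1$ gives $\br{1(k+1)}<0$. This proves \eqref{eq:signs}.

Conversely, assume \eqref{eq:signs}. Let $\br{1(i+1)}$ be the first and $\br{1j}$ the last negative term among $\br{12},\ldots,\br{1n}$, so that $2\leq i<j<n$. By Cramer's rule in $\R^4/AB$, the vectors
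\[
r_k\,=\,\br{k(k+1)}\,e_1-\br{1(k+1)}\,e_k+\br{1k}\,e_{k+1}\,\in\,\R^n
\]
satisfy $r_kZ\in AB$. Let $X$ have rows $r_i$ and $-r_j$. Its first column has signs $(+,-)$. Its other entries are nonnegative, and they are supported on columns $i,i+1$ in the first row and on columns $j,j+1$ in the second. As $i+1\leq j$, all minors $\Delta_{ab}(X)$ are nonnegative, and $\Delta_{1i}(X)>0$. Therefore $AB=XZ$ lies in $\cA_n^\circ$.
\end{proof}

Next we choose coordinates adapted to $F_1$. Scaling the rows of $Z$ by positive numbers does not change $\cA_n$. After such a scaling and a coordinate change on $\R^4$ of positive determinant, we may assume that
\begin{equation}\label{eq:normal}
Z_1=(1,0,0,0),\qquad Z_2=(1,1,0,0),\qquad Z_j=(a_j,b_j,1,c_j)\quad(3\leq j\leq n).
\end{equation}
Indeed, the linear form $\det(Z_1,Z_2,Z_3-Z_n,\,\cdot\,)$ vanishes on $Z_1,Z_2$ and is positive on the other rows, so it can serve as the third coordinate. Total positivity gives $c_3<\cdots<c_n$. We use the affine chart of $\Gr_\C(2,4)$ given by
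\begin{equation}\label{eq:chart}
A=(1,x,0,-w),\qquad B=(0,y,1,z).
\end{equation}
Here $\br{12}=w$, so $x,y,z$ are coordinates on $D_1$. On $D_1$ one computes, for $j\geq3$,
\begin{equation}\label{eq:brackets}
\br{1j}=x(c_j-z),\quad \br{2j}=(1-x)(z-c_j),\quad \br{j(j+1)}=(c_{j+1}-c_j)(y-h_j).
\end{equation}
In the last formula $j<n$, and
\[
h_j(x,z)\,=\,\frac{(c_{j+1}-z)(b_j-xa_j)+(z-c_j)(b_{j+1}-xa_{j+1})}{c_{j+1}-c_j}.
\]
For fixed $x$, the line $AZ_j$ is the point $P_j=(b_j-xa_j,\,c_j)$ of the $(y,z)$-plane, and $y=h_j$ passes through $P_j$ and $P_{j+1}$, see Figure \ref{fig:slice}. The vertex $o=Z_1Z_2$ of $D_1$ lies outside the chart. It is the limit of $(x,y,z)$ as $y\to\pm\infty$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\fill[blue!10] (0,2.6)--(0,1.3)--(1.5,0.4)--(3.3,0.2)--(5,1.2)--(5,2.6)--cycle;
\draw[thick] (0,2.6)--(0,1.3)--(1.5,0.4)--(3.3,0.2)--(5,1.2)--(5,2.6);
\draw[dashed] (1.5,0.4)--(1.5,2.6);
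\draw[dashed] (3.3,0.2)--(3.3,2.6);
\fill (0,1.3) circle (2pt) node[left] {$P_3$};
\fill (1.5,0.4) circle (2pt) node[below] {$P_4$};
\fill (3.3,0.2) circle (2pt) node[below] {$P_5$};
\fill (5,1.2) circle (2pt) node[right] {$P_6$};
\node at (0.75,1.8) {$C_3$};
\node at (2.4,1.8) {$C_4$};
\node at (4.15,1.8) {$C_5$};
\draw[->] (-2.2,0)--(-1.4,0) node[right] {$z$};
\draw[->] (-2.2,0)--(-2.2,0.8) node[above] {$y$};
\end{tikzpicture}
\caption{A slice of $F_1$ at fixed $x$, for $n=6$, with the boxes $C_j$ of Section \ref{sec:4}.}
\label{fig:slice}
\end{figure}

\begin{lemma}\label{lem:facet}
The facet $F_1$ consists of $o$ and the points $(x,y,z)\in\R^3$ with
\begin{equation}\label{eq:facet}
0\leq x\leq1,\qquad c_3\leq z\leq c_n,\qquad y\geq\max_{3\leq j<n}h_j(x,z).
\end{equation}
For such $x$ and $z$, the maximum is attained by $h_j$ if and only if $c_j\leq z\leq c_{j+1}$.
\end{lemma}

\begin{proof}
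As in \cite[Lemma 4.4]{RST}, formula \eqref{eq:CB} shows that $XZ\in F_1$ if and only if the last $n-2$ columns of $X\in\Gr(2,n)_{\geq0}$ have rank at most one. Rank zero gives $o$. In the case of rank one, we may assume that the rows of $X$ are $(\alpha_1,\alpha_2,0,\ldots,0)$ and $(*,*,\lambda_3,\ldots,\lambda_n)$, with $\alpha\neq0$ and $\lambda\neq0$. The minors $\alpha_i\lambda_j$ are nonnegative, so all nonzero $\alpha_i$ and $\lambda_j$ have the same sign. Row operations of positive determinant then give
\[
X=\begin{pmatrix}1-x&x&0&\cdots&0\\-\mu&\mu&\lambda_3&\cdots&\lambda_n\end{pmatrix},
\qquad 0\leq x\leq1,\quad\lambda_j\geq0,\quad\sum_j\lambda_j=1,
\]
where $\mu=\Delta_{12}(X)\geq0$. Conversely, all these matrices are nonnegative. The line $XZ$ has coordinates $x$ and $(y,z)=(\mu,0)+\sum_j\lambda_jP_j$. So the slice of $F_1$ at $x\in[0,1]$ is $\mathrm{conv}(P_3,\ldots,P_n)+\R_{\geq0}\cdot(1,0)$.

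At $P_k$, the bracket $\br{j(j+1)}$ equals $\det((1-x)Z_1+xZ_2,Z_k,Z_j,Z_{j+1})$. This is positive for $k\neq j,j+1$, so by \eqref{eq:brackets} these points $P_k$ lie strictly above the line $y=h_j$. Hence the path $P_3P_4\cdots P_n$ is the graph of the convex function $\max_jh_j$ on $[c_3,c_n]$, and its edges lie on distinct lines. Both claims follow.
\end{proof}

Let $F_1^\circ$ be the set on which all inequalities \eqref{eq:facet} are strict. It is dense in $F_1$. It is also the interior of $F_1$ in $D_1(\R)$, since letting $y\to-\infty$ shows that $o$ is not an interior point.

\begin{proof}[Proof of Proposition \ref{prop:boundary}]
By Lemma \ref{lem:open}, $\cA_n$ is the closure of its interior, and its boundary lies in $\bigcup_iD_i$. By \eqref{eq:brackets}, the brackets $\br{i(i+1)}$ with $2\leq i\leq n$ are positive at each point of $F_1^\circ$, hence on a small open ball $U\subset\R^4$ around it. On $\cA_n\cap U$ we have $w\geq0$ by \eqref{eq:CB}. The intersection of $\cA_n$ with the half-ball $U\cap\{w>0\}$ is closed in the half-ball. It equals $\cA_n^\circ\cap U$, so it is open and nonempty by Lemma \ref{lem:open}. It is therefore the whole half-ball, and
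\begin{equation}\label{eq:half}
\cA_n\cap U\,=\,U\cap\{w\geq0\}.
\end{equation}
Thus $F_1^\circ$ lies in the boundary. It is Zariski dense in $D_1$, so $D_1$ is a component of $\partial_a\cA_n$, and $(D_1)_{\geq0}=F_1$. The cyclic shift gives the same for every $D_i$.
\end{proof}

\section{Canonical forms of the facets}\label{sec:4}

We keep the coordinates \eqref{eq:normal} and \eqref{eq:chart}.

\begin{proposition}\label{prop:facet}
The pair $(D_1,F_1)$, oriented by $\dd x\wedge\dd y\wedge\dd z$, is a positive geometry. Its canonical form is the restriction to $D_1$ of
\begin{equation}\label{eq:theta}
\sum_{j=3}^{n-1}\,\dlog\frac{\br{13}}{\br{23}}\wedge[1j(j+1)].
\end{equation}
\end{proposition}

\begin{proof}
Let $\theta_j$ be the restriction of the summand with index $j$. We first exclude poles outside the chart. The point $(x,y,z)$ of $D_1=\{p_{34}=0\}$ has Pl\"ucker coordinates
\begin{equation}\label{eq:embed}
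(p_{12}:p_{13}:p_{14}:p_{23}:p_{24})\,=\,(y:1:z:x:xz).
\end{equation}
The rest of $D_1$ is given by $p_{13}=p_{14}p_{23}=0$. It has two components: the lines through $Z_2-Z_1$, and the lines in the plane $H\subset\PP^3$ where the third coordinate is zero. A bracket $\br{ab}$ vanishes on one of them only if $Z_aZ_b$ contains $Z_2-Z_1$ or lies in $H$. Either condition forces $\{a,b\}=\{1,2\}$. As $\br{12}$ does not occur in \eqref{eq:theta}, neither component is a pole of $\theta_j$.

Inside the chart we substitute \eqref{eq:brackets}. The first factor of $\theta_j$ is a multiple of $\dd x$, so the factor $x$ in $\br{1j}$ and $\br{1(j+1)}$ can be dropped. We obtain
\[
\theta_j\,=\,\dlog\frac{x}{1-x}\wedge\dlog(y-h_j)\wedge\dlog\frac{z-c_j}{c_{j+1}-z}.
\]
On the other hand, Lemma \ref{lem:facet} says that $F_1\setminus\{o\}$ is the union of the sets
\[
C_j\,=\,\{\,0\leq x\leq1,\ \ y\geq h_j,\ \ c_j\leq z\leq c_{j+1}\,\},\qquad 3\leq j<n.
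\]
In the coordinates $(x,y-h_j,z)$, which have Jacobian determinant one, $C_j$ is the box $[0,1]\times[0,\infty)\times[c_j,c_{j+1}]$, and $\theta_j$ is the product of the forms of its three factors.

The box has a \emph{floor} $y=h_j$ and four \emph{walls}. Since $h_j$ is a linear combination of $1,z,x,xz$, we see from \eqref{eq:embed} that the floor lies in a hyperplane section of $D_1$ which misses $o$. This section is $\PP^1\times\PP^1$ with coordinates $x,z$, and the floor is a rectangle in it. Fixing $x$ or $z$ in \eqref{eq:embed} gives a plane, with the other two variables as affine coordinates. So each wall is a half-strip in a plane, and becomes a triangle when we add $o$. The poles of $\theta_j$ are simple and lie along these five surfaces. Each residue is the product of the two remaining factors of $\theta_j$, with the sign which is positive for the induced orientation. By Example \ref{ex:basic}, it is the canonical form of the floor or wall in question.

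We now sum over $j$, and read off from Lemma \ref{lem:facet} how each surface meets $F_1$.
\begin{itemize}
\item For $3<j<n$, the boxes $C_{j-1}$ and $C_j$ share their wall in $z=c_j$ and induce opposite orientations on it. The two residues cancel, so the sum has no pole there.
\item The planes $z=c_3$ and $z=c_n$ and the quadrics $y=h_j$ each meet $F_1$ in a single triangle or rectangle. Only one summand contributes a residue, and this is the required form.
\item The planes $x=0$ and $x=1$ each meet $F_1$ in a convex polygon with vertices $o,P_3,\ldots,P_n$. The walls triangulate it by the diagonals through $o$. By Example \ref{ex:polygon}, the residues add up to its canonical form.
\end{itemize}
By \eqref{eq:facet}, the surfaces in the last two items are exactly the components of $\partial_aF_1$. Together with Remark \ref{rem:unique}, this verifies Definition \ref{def:pg}.
\end{proof}

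\section{The canonical form of the amplituhedron}\label{sec:5}

It remains to see that the index $1$ plays no special role in \eqref{eq:omega}. This is an instance of the invariance of the Weil--Petersson form of a cluster algebra under mutation \cite{GSV}. We include the computation.

\begin{lemma}\label{lem:cyclic}
The form $\omega$ is invariant under the cyclic shift, and its poles are contained in $D_1\cup\cdots\cup D_n$.
\end{lemma}

\begin{proof}
In an affine chart, put $l_{ab}=l_{ba}=\dlog\br{ab}$. Then $[abc]=l_{ab}\wedge l_{ac}+l_{ac}\wedge l_{bc}+l_{bc}\wedge l_{ab}$. This shows that $[abc]=[bca]$, and that $[abc]$ is unchanged when rows of $Z$ are multiplied by nonzero constants. Moreover,
\[
[abc]-[abd]+[acd]-[bcd]\,=\,\dlog\frac{\br{ac}\br{bd}}{\br{ab}\br{cd}}\wedge\dlog\frac{\br{ad}\br{bc}}{\br{ab}\br{cd}},
\]
since both sides expand to $\alpha\wedge\beta+\beta\wedge\gamma+\gamma\wedge\alpha$ with $\alpha=l_{ab}+l_{cd}$, $\beta=l_{ac}+l_{bd}$ and $\gamma=l_{ad}+l_{bc}$. By \eqref{eq:plucker}, the two fractions differ by $1$, so the right-hand side is zero. In particular,
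\[
[1j(j+1)]-[2j(j+1)]\,=\,[12(j+1)]-[12j],\qquad 3\leq j<n.
\]
Summing over $j$ gives $\omega=\sum_{j=3}^{n-1}[2j(j+1)]+[2n1]$, which is the cyclic shift of \eqref{eq:omega}. Apart from the brackets $\br{i(i+1)}$, the expression \eqref{eq:omega} involves only brackets $\br{1j}$, and the new one only brackets $\br{2j}$. A pole of $\omega$ must occur in both, so it is one of the $D_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The tangent space of $\Gr_\R(2,4)$ at $Y$ is $Y^*\otimes(\R^4/Y)$. Changing bases in the two factors by $g$ and $g'$ has determinant $(\det g\cdot\det g')^2>0$. Hence $\Gr_\R(2,4)$ is orientable, and $\mathrm{GL}_4(\R)$ preserves both orientations. We choose the one for which $\dd w\wedge\dd x\wedge\dd y\wedge\dd z$ is positive in the chart \eqref{eq:chart}, and restrict it to the interior of $\cA_n$.

Put $\Omega=\frac12\,\omega\wedge\omega$. By Lemma \ref{lem:cyclic} and Proposition \ref{prop:boundary}, all poles of $\Omega$ lie in $\partial_a\cA_n=\bigcup_iD_i$. We must show that $(D_i,F_i)$ is a positive geometry, and that $\Omega$ has a simple pole along $D_i$ with residue $\Omega(F_i)$. Cyclic shifts, positive scalings of the rows and coordinate changes on $\R^4$ respect $\cA_n$, its orientation and $\Omega$. We may therefore assume that $i=1$ and that $Z$ is as in \eqref{eq:normal}. By \eqref{eq:half}, the induced orientation of $F_1$ is $\dd x\wedge\dd y\wedge\dd z$.

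Write $\omega=[123]+\omega'$, where $\omega'=\sum_{j=3}^{n-1}[1j(j+1)]$. Since $[123]\wedge[123]=0$, we have
\[
\Omega\,=\,\dlog\frac{\br{12}}{\br{23}}\wedge\dlog\frac{\br{13}}{\br{23}}\wedge\omega'\,+\,\frac12\,\omega'\wedge\omega'.
\]
The bracket $\br{12}=w$ appears only in the very first factor. So $\Omega$ has a simple pole along $D_1$, and its residue is the restriction of \eqref{eq:theta}. By Proposition \ref{prop:facet}, this is the canonical form of the positive geometry $(D_1,F_1)$. Finally, $\Omega$ is unique by Remark \ref{rem:unique}.
\end{proof}

\begin{remark}
By uniqueness, $\frac12\,\omega\wedge\omega$ agrees with the form constructed in \cite{RST} when $Z$ is generic. Writing it over the denominator $\prod_i\br{i(i+1)}$ thus produces their adjoint polynomial. The characterization of that polynomial by interpolation \cite[Theorem 5.2]{RST} is a separate result, which we have neither used nor reproved.
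\end{remark}

\begin{thebibliography}{99}\small

\bibitem{ABL} N.~Arkani-Hamed, Y.~Bai and T.~Lam. Positive geometries and canonical forms. \emph{J. High Energy Phys.}, 2017(11):039. arXiv:1703.04541.

\bibitem{ATT} N.~Arkani-Hamed, H.~Thomas and J.~Trnka. Unwinding the amplituhedron in binary. \emph{J. High Energy Phys.}, 2018(1):016. arXiv:1704.05069.

\bibitem{AT} N.~Arkani-Hamed and J.~Trnka. The amplituhedron. \emph{J. High Energy Phys.}, 2014(10):030. arXiv:1312.2007.

\bibitem{BD} F.~Brown and C.~Dupont. Positive geometries and canonical forms via mixed Hodge theory. arXiv:2501.03202, 2025.

\bibitem{DH} G.~Dian and P.~Heslop. Amplituhedron-like geometries. arXiv:2106.09372, 2021.

\bibitem{GSV} M.~Gekhtman, M.~Shapiro and A.~Vainshtein. Cluster algebras and Weil--Petersson forms. \emph{Duke Math. J.}, 127(2):291--311, 2005.

\bibitem{KPSgenus} J.~Koefler, D.~Pavlov and R.~Sinn. Positive genus pairs from amplituhedra. arXiv:2601.11142, 2026.

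\bibitem{KPS} J.~Koefler, D.~Pavlov and R.~Sinn. The $m=2$ amplituhedron is a positive geometry. arXiv:2610.27903, 2026.

\bibitem{Lam} T.~Lam. On the face stratification of the $m=2$ amplituhedron. arXiv:2403.06948, 2024.

\bibitem{PSW} M.~Parisi, M.~Sherman-Bennett and L.~Williams. The $m=2$ amplituhedron and the hypersimplex: signs, clusters, triangulations, Eulerian numbers. arXiv:2104.08254, 2021.

\bibitem{RST} K.~Ranestad, R.~Sinn and S.~Telen. Adjoints and canonical forms of tree amplituhedra. arXiv:2402.06527, 2024.

\end{thebibliography}

\end{document}
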